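# A Polynomial-Time Approximation Scheme for Average Stretch on Parallel Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider jobs with release times that are scheduled, with preemption and migration, on $m$ identical machines. The stretch of a job is the time it spends in the system divided by its size, and the average stretch is to be minimized. For one machine, approximation schemes have been known since 2002 [10, 11]. For parallel machines, the best polynomial-time guarantees we know of in the literature are the constant factors of online algorithms [12, 17].

We give a deterministic polynomial-time approximation scheme in which $m$ is part of the input. It rests on a structural result: if the machines are divided into clusters whose size depends only on $\varepsilon$, and the jobs are dispatched to the clusters greedily, then the optimum grows by a factor of at most $1+\varepsilon$. Each cluster is then scheduled by a dynamic program.

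## 1 Introduction

A delay of one minute matters little to a job that runs for a day, and a great deal to one that runs for a second. The *stretch*, or slowdown, of a job accounts for this by measuring its response time relative to its size. Average stretch is a standard measure of service quality in systems whose jobs vary widely in size. This article concerns the offline problem of minimizing it on parallel machines.

The input consists of $m$ identical machines and $n$ jobs, where $n>m$ without loss of generality. Job $j$ has a rational release time $r_j\ge0$ and a rational size $p_j>0$. Jobs may be preempted and may migrate, but no job can use two machines at once.

It is convenient to describe a *schedule* by piecewise constant rates. Each job has a rate in $[0,1]$, which is zero before its release, and the rates sum to at most $m$. The completion time $C_j$ is the first time at which job $j$ has received $p_j$ units of processing. McNaughton's wrap-around rule [16] turns such rates into an ordinary preemptive schedule without delaying any completion. We minimize

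$$\operatorname{cost}(\mathcal S)=\sum_j\frac{C_j-r_j}{p_j},$$

and write OPT for the minimum. Clearly $\mathrm{OPT}\ge n$. A job is *alive* at time $t$ if $r_j\le t<C_j$. It is *partial* if it has received some, but not all, of its processing.

### 1.1 Previous Work

The algorithmic study of stretch began with Bender, Chakrabarti and Muthukrishnan [9]. Muthukrishnan, Rajaraman, Shaheen and Gehrke [17] showed that the shortest-remaining-processing-time rule is $2$-competitive for average stretch on one machine and $14$-competitive on several. Becchetti, Leonardi and Muthukrishnan [8] obtained a constant ratio without migration. Chekuri, Khanna and Zhu [12] improved the constants, reaching $9.82$ with migration.

For the offline problem on one machine, polynomial-time approximation schemes (PTASs) are due to Bender, Muthukrishnan and Rajaraman [10] and to Chekuri and Khanna [11]. Total stretch is weighted flow time with weights $1/p_j$. For general weights, Armbruster, Rohwedder and Wiese gave a PTAS on one machine [3] and a quasi-polynomial-time scheme on a constant number of machines [4]. We know of no published approximation scheme for average stretch when $m$ is part of the input.

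### 1.2 Our Contribution

We prove that average stretch admits a PTAS on any number of identical machines. No assumption is made on the job sizes, and no extra speed or machines are used. The exponent of the running time grows very quickly with $1/\varepsilon$, and we do not try to optimize it.

The difficulty is that lost capacity may never be recovered. In a long period of full load, wasting even a tiny fraction of the machines builds a queue that delays all later jobs. For the same reason, job sizes cannot simply be rounded up to powers of $1+\varepsilon$.

We show that the machines can nevertheless be split into independent clusters of constant size. Each cluster imitates its proportional share of a near-optimal schedule, which it can do up to a backlog of a few jobs of each size. A lexicographic choice moves this backlog to larger jobs wherever that wastes no capacity. The work that cannot be moved turns out to occupy only an $\varepsilon$-fraction of the cluster at any moment. It can therefore be served by a small pool of machines, which we keep busy with an $O(\varepsilon)$-fraction of the jobs.

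Several tools come from earlier work. The dispatching rule is essentially that of Avrahami and Azar [5]. Exchanges like those in Section 2 were used for equal-length jobs by Baptiste et al. [7], and by Albers and van der Heijden [1] to bound the number of partial jobs. Shifted size ranges appear in [10], and overlapping ones in the work of Feige, Kulkarni and Li [13]. The analysis of the pool uses a volume argument in the style of [15, 17]. Dynamic programs indexed by an interval and a position in a job order were used by Baptiste [6]. Antoniadis, Huang and Ott [2] combined them with the cutting of jobs into pieces and with exchange arguments on a lexicographically minimal schedule, and we use both devices.

Section 2 establishes a normal form for schedules. Section 3 reduces the number of machines to a constant. Section 4 gives the dynamic program and proves the main theorem.

## 2 Preliminaries

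Let $1/\varepsilon$ be a sufficiently large integer, and put $K=\varepsilon^{-4/\varepsilon}+5$. The notation $O(\cdot)$ hides absolute constants, and $O_\varepsilon(\cdot)$ hides factors that depend only on $\varepsilon$. We write $a^+=\max\{a,0\}$, and $|\Omega|$ for the measure of a set of times. The following is the max-flow min-cut theorem applied to Horn's network [14].

**Lemma 1.** *Deadlines $d_j$ can be met if and only if every finite union $\Omega$ of bounded intervals satisfies*

$$\sum_j\bigl(p_j-|[r_j,d_j)\setminus\Omega|\bigr)^+\le m|\Omega| .$$

*In that case a schedule meeting them can be found in polynomial time.*

Suppose that all release times and sizes are integers. *Slot* $t$ is the interval $[t,t+1)$, and a schedule is *slotted* if in each slot every job has constant rate $0$ or $1$. By integrality of flows, any schedule can be made slotted by rounding its completion times up. A schedule has *horizon* $H$ if all jobs complete by time $H$.

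Let $G_k=(1+\varepsilon)^kp_{\min}$. *Group* $k$ consists of the jobs with $G_k\le p_j<G_{k+1}$. Number the jobs by increasing group, and within a group by release time.

**Definition 2.** A *$\theta$-crowded interval* is a maximal interval throughout which more than $Km$ of the jobs $1,\dots,\theta$ are alive. A slotted schedule is *tidy* if

- **(T1)** at every time, each group has at most $Km$ partial jobs, and
- **(T2)** for every $\theta$, at most $Km^2$ jobs $j>\theta$ are processed in any one $\theta$-crowded interval.

**Lemma 3.** *A slotted schedule $\mathcal S$ of horizon $H$ can be transformed, in time polynomial in $n$, $m$ and $H$, into a tidy schedule of horizon $H$ and cost at most $(1+O(\varepsilon))\operatorname{cost}(\mathcal S)$.*

**Proof.** Let $n_k(t)$ be the number of jobs of group $k$ that are alive in slot $t$ of $\mathcal S$, and let $\rho(t)=\sum_kn_k(t)/G_k$. Then $\sum_t\rho(t)\le(1+\varepsilon)\operatorname{cost}(\mathcal S)$. Let $c=m\varepsilon^{-4h}$, where $h\in\{1,\dots,1/\varepsilon\}$ is chosen below.

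Call group $k$ *heavy* in slot $t$ if $G_k\rho(t)>c$, and *light* otherwise. Let $d_j\le H$ be the first slot $t\ge C_j$ in which the group of $j$ is light. This definition implies:

> **(A)** If group $k$ is light in slot $t$, then every job in groups up to $k$ with $r_j\le t<d_j$ is alive in slot $t$ of $\mathcal S$. There are at most $G_k\rho(t)\le c$ such jobs.

Say that a job *waits* if it is alive and does not run. Suppose there are jobs $i<j$ and slots $s<t<d_j$ such that in slot $s$ job $j$ runs and $i$ waits, while in slot $t$ job $i$ runs and $j$ does not. Exchange these two units of processing, and repeat as long as possible. The quantities $n_k$, $\rho$ and $d_j$ continue to refer to the original schedule.

Each exchange increases the sum, over all units, of job number times slot number. Hence there are polynomially many exchanges. The final schedule meets all the $d_j$ and satisfies:

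> **(B)** If $i<j$ and $j$ runs in a slot in which $i$ waits, then $j$ runs in every later slot before $d_j$ in which $i$ runs.

*Property (T1).* Light groups are covered by (A). Let group $k$ be heavy in slot $t$, and let $t'$ be the next slot in which it is light. Its alive jobs have $d_j\ge t'$. By (A), at most $\min\{n_k(t),c\}$ of them have $d_j>t'$.

Of those with $d_j=t'$, at most $4m$ are partial at time $t$. To see this, let $X$ be the first $2m$ such partial jobs. Any further one, say $j$, ran in a slot before $t$. All of $X$ was alive in that slot, so at least $m$ members of $X$ waited. By (B), job $j$ runs in the last slot of each of these members. There are at most $2m\cdot m$ such incidences, and thus at most $2m$ further jobs. Inside a slot at most $m$ more jobs become partial. Since $c+5m\le Km$, (T1) follows.

*Property (T2).* Consider a $\theta$-crowded interval ending at $t$. Let $t'\ge t$ be the first slot in which at most $c$ of the jobs $1,\dots,\theta$ are alive. By (A), the group of $\theta$ and all higher groups are heavy from the start of the interval until $t'$.

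Let $j>\theta$ be processed in the interval, so that $d_j\ge t'$, and let $s$ be its last slot there. More than $c+m$ of the jobs $1,\dots,\theta$ are alive in slot $s$. So one of them, say $i$, waits in slot $s$ and completes by $t'$. By (B), job $j$ runs in the last slot of $i$. That slot therefore lies beyond the interval, and $i$ is alive in slot $t$. There are at most $Km$ such jobs $i$, and each accounts for at most $m$ jobs $j$.

*Cost.* Fix a slot $t$. If $\rho(t)=0$, no job is alive in it. Otherwise put $z=c/\rho(t)$ and omit the argument $t$. Let $V_k$ and $V_k'$ be the remaining volume of the alive jobs of group $k$ before and after the exchanges, and let $n'_k$ be the new number of alive jobs. We have shown that $n_k'\le n_k$ for light groups, and that

$$n_k'\le V_k'/G_k+4m+\min\{n_k,c\}$$

for heavy groups. Let $\rho^\circ$ be the part of $\rho$ contributed by groups with $\varepsilon^2z<G_k\le z/\varepsilon^2$. No exchange increases a prefix sum of the $V_k$, so summation by parts gives

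$$\sum_{G_k>z}\frac{V_k'}{G_k^2}\le\sum_k\frac{V_k}{\max\{G_k,z\}^2}\le(1+\varepsilon)\Bigl(\sum_{G_k>z}\frac{n_k}{G_k}+\rho^\circ+\varepsilon^4\rho\Bigr).$$

Summing geometric series, we also get

$$\sum_{G_k>z}\frac{4m+\min\{n_k,c\}}{G_k}\le\frac{8m}{\varepsilon z}+\rho^\circ+\frac{2\varepsilon c}{z}=\rho^\circ+O(\varepsilon)\rho .$$

Thus $\sum_kn_k'/G_k\le(1+O(\varepsilon))\rho+3\rho^\circ$. Different values of $h$ give disjoint ranges in the definition of $\rho^\circ$. Some $h$ therefore satisfies $\sum_t\rho^\circ(t)\le\varepsilon\sum_t\rho(t)$, and summing over $t$ proves the lemma. $\square$

## 3 Splitting the Machines into Clusters

In this section we divide the instance into instances with a constant number of machines. Only the division is part of the algorithm. The schedules that we construct serve to bound the optima of the small instances and are never computed.

### 3.1 Clusters, Targets and Notation

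Set

$$\delta=\frac{\varepsilon^4}{K^2},\qquad\Lambda=\frac{K}{\varepsilon^2\delta^2},\qquad\Gamma=(1+\delta)^\Lambda\ge2,\qquad B=\frac{12\Gamma}{\delta},\qquad\eta=\frac{\varepsilon^2\delta}{K\Gamma}.$$

Let $\mu_0$ be an integer that is sufficiently large in terms of $\varepsilon$. It is chosen last, and no hidden constant in this section depends on it. We assume here that $m\ge2\mu_0$.

Let $\bar p_j$ be $p_j$ rounded down to a number of the form $(1+\delta)^kp_{\min}$. *Class $P$* consists of the jobs with $\bar p_j=P$.

**Definition 4.** Divide the machines into *clusters* of $\mu_0$ machines, and add any machines left over to the last cluster. The *share* of a cluster with $\mu$ machines is $\alpha=\mu/m$.

The jobs of each class are dispatched in order of release. A job goes to the last cluster if that cluster holds at most its share of the volume dispatched so far from this class. Otherwise it goes to whichever other cluster holds the least volume from this class.

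**Proposition 5.** *Whenever volume $U$ of class $P$ has been dispatched, a cluster of share $\alpha$ holds between $\alpha U-4P$ and $\alpha U+4P$ of it.*

**Proof.** All sizes in the class are below $2P$. By induction, the last cluster deviates from its share by at most $2P$, and hence so do the other clusters together. Any two of those differ by at most $2P$. $\square$

For a fixed order of all release and completion times, the best schedule is given by a linear program. So some optimal schedule is rational. Scale time so that the instance is integral and has a slotted optimal schedule, all $\bar p_j$ are integers, and $\eta p_{\min}\ge1$. Lemma 3 then gives a tidy schedule $\mathcal S$ whose completion times satisfy

$$n\le W:=\sum_j\frac{C_j-r_j}{\bar p_j}\le(1+O(\varepsilon))\,\mathrm{OPT}.$$

Fix a cluster with $\mu$ machines, share $\alpha$ and $n'$ jobs. Consider a class $P$, and give every job $j$ of this class in the *whole* instance the *mass* $\alpha p_j$. Let $M$ be the total mass. Let $A(t)$ be the mass released by time $t$, let $Z(t)$ be the mass that $\mathcal S$ completes by time $t$, and let $Y(t)$ be $\alpha$ times the volume of the class that $\mathcal S$ processes by time $t$. We add a subscript $P$ when several classes occur together.

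We have $Z\le Y\le A$, and $\sum_PY_P$ grows at rate at most $\mu$. Since a class meets at most two groups, (T1) gives, for all $t$ and $y$,

$$Y_P(t)-Z_P(t)=O(K\mu P),\qquad\sum_{P\le y}\bigl(Y_P(t)-Z_P(t)\bigr)=O(K\mu y/\varepsilon).\tag{1}$$

Next we sort the mass by progress. For $u\in(0,M]$, let $F(t,u)$ be the largest $f$ such that jobs of total mass at least $u$ have each received at least an $f$-fraction of their processing by time $t$. Let $R(u)$ and $T(u)$ be the first times at which $A(t)\ge u$ and $Z(t)\ge u$, respectively.

The function $F(\cdot,u)$ is continuous and piecewise linear with slopes in $[0,1/P]$, because the same holds for the progress of each job. It equals $0$ up to time $R(u)$ and $1$ from time $T(u)$ on. In particular $T(u)\ge R(u)+P$. Moreover,

$$\int_0^MF(t,u)\,du=Y(t),\qquad\int_0^M\bigl(T(u)-R(u)-P\bigr)\,du=\alpha\sum_{j:\,\bar p_j=P}p_j(C_j-r_j-P).\tag{2}$$

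Put $T(u)=-\infty$ for $u\le0$ and $T(u)=\infty$ for $u>M$.

Number the jobs of class $P$ *in the cluster* as $1,\dots,\nu$ in dispatch order, and let $U_i=p_1+\dots+p_i$. By Proposition 5 we have $|M-U_\nu|\le4P$, and for $u\in(0,M]$,

$$R(u)\le r_i\ \text{ if }u\le U_i-4P,\qquad R(u)\ge r_i\ \text{ if }u>U_{i-1}+4P.\tag{3}$$

The *target* of job $i$ is the integer

$$d_i=\max\{r_i+P,\ T(U_{i-1}-4P)\}.$$

Within a class, targets are non-decreasing in $i$.

**Lemma 6.** *The jobs of the cluster have the following properties.*

1. *Summed over all classes, $\sum_i(d_i-r_i)/\bar p_i\le n'+(1+\delta)\alpha(W-n)$.*
2. *In class $P$, the jobs with $r_i\le t$ have total size $A(t)\pm O(P)$, and those with $d_i\le t$ have total size $Z(t)\pm O(P)$.*
3. *Only $O(K\mu)$ jobs of class $P$ have their target in a given closed interval of length $P$.*

**Proof.** If $d_i>r_i+P$, then (3) gives $d_i-r_i-P\le T(u)-R(u)-P$ for all $u\in(U_{i-1}-4P,\,U_i-4P]$. These ranges are disjoint, lie in $(0,M]$, and have length at least $P$. Statement 1 now follows from (2).

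The first half of statement 2 is Proposition 5. The second half holds because (3) gives $T(U_{i-1}-4P)\le d_i\le T(U_{i-1}+5P)$.

Statement 3 follows from statement 2, since $Z(t+P)-Z(t-1)\le\mu(P+1)+O(K\mu P)$ by (1). $\square$

Finally, combine the classes into *bands* of $\Lambda$ consecutive classes. Band $b$ consists of the classes $P\in[Q_b,Q_{b+1})$, where $Q_{b+1}=\Gamma Q_b$. Let $b(i)$ be the band of job $i$. Averaged over the $\Lambda$ possible positions of the band boundaries, $\bar p_i/Q_{b(i)+1}$ is at most $1/(\delta\Lambda)$. We choose a position for which the jobs of the cluster satisfy

$$\sum_i\frac{\bar p_i}{Q_{b(i)+1}}\le\frac{n'}{\delta\Lambda}.\tag{4}$$

### 3.2 Existence of a Near-Optimal Clustered Schedule

Three transformations lead from $\mathcal S$ to a schedule for the cluster that nearly meets the targets.

**Transformation 1 (imitating $\mathcal S$).** Let $\lambda=(1-\delta)/(1-\varepsilon)$. In each class, go through the jobs $i=1,\dots,\nu$ with a pointer $\pi$ that starts at $4P$.

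- If $\pi\ge U_{i-1}+6P$, declare $i$ a *filler*.
- Otherwise declare $i$ *regular*, give it the *block* $(\pi,\pi+\lambda p_i]$, and move $\pi$ to the end of that block.
- If that block would extend beyond $M$, stop instead, and declare $i$ and all later jobs *final fillers*.

When job $i$ is considered, we have $U_{i-1}+4P\le\pi\le U_{i-1}+7P$. A block for $i$ ends by $U_{i-1}+8P$, so there are at most $12$ final fillers. It also follows that the regular jobs among the first $i$ have total size $U_i/\lambda\pm O(P)$. The non-final fillers have total size at most $(1-1/\lambda)U_\nu\le\varepsilon U_\nu$.

Split each regular job into a *body* of size $(1-\delta)p_i\in[P/2,P]$ and a *tail* of size $\delta p_i$. A *body schedule* processes all bodies between their release times and the horizon of $\mathcal S$. It uses rates $x_i(s)\in[0,1]$ that are constant in each slot $s$ and sum to at most $(1-\varepsilon)\mu$. A slot is *full* if the sum equals this bound.

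For an integer $t$, let $q_i(t)$ be the unprocessed part of the body of $i$ at time $t$. Define the *lag* of $i$ as

$$\ell_i(t)=\bigl(q_i(t)-(d_i-t)^+\bigr)^+ .$$

The lag is non-decreasing up to time $d_i$, and equals $q_i(t)$ afterwards. So once it is positive, it stays positive until the body is complete.

**Lemma 7.** *Some body schedule satisfies*

$$\sum_{i:\,b(i)\le b}\ell_i(t)\le BQ_b\qquad\text{for all bands }b\text{ and integers }t.\tag{5}$$

**Proof.** By time $t$, let the body of $i$ have received $(1-\varepsilon)\int F(t,u)\,du$, where the integral is over its block. By (3) this amount is zero up to time $r_i$. Its final value is $(1-\delta)p_i$, and it grows at rate at most $(1-\delta)p_i/P\le1$. The blocks of a class are disjoint, so by (2) the total rate is at most $(1-\varepsilon)\mu$. Averaging the rates over each slot yields a body schedule.

Since $U_{i-1}+8P\le U_{i+11}-4P$, the body of $i$ is complete by time $d_{i+12}$, where $d_k=\infty$ for $k>\nu$. With $g(d)=\min\{P,(d-t)^+\}$ we obtain $\ell_i(t)\le g(d_{i+12})-g(d_i)$. This telescopes to at most $12P$ for the class. Summing over $P<\Gamma Q_b$ gives (5). $\square$

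**Transformation 2 (passing on the lag).** Let $\Phi_b=\sum_t\sum_{b(i)=b}\ell_i(t)$ and $\Psi=-\sum_t\sum_id_iq_i(t)$, where $t$ ranges over the integers from $0$ to the horizon. The body schedules satisfying (5) form a non-empty compact set. Choose one that lexicographically minimizes the $\Phi_b$ in increasing order of $b$, and then $\Psi$. From now on, $x$, $q$ and $\ell$ always refer to this schedule. Job $i$ is *overdue* at time $t$ if $d_i\le t$ and $q_i(t)>0$.

**Lemma 8.** *Let $r_i\le s<t$, $x_i(s)<1$ and $x_i(t)>0$.*

1. *If $\ell_i(s+1)>0$, then slot $s$ is full. Moreover, $x_j(s)>0$ implies $x_j(t)=1$ for every $j$ in a higher band than $i$, and for every $j$ in the same band with $d_j>d_i$.*
2. *If $i$ and $j$ both belong to class $P$ and $d_j>d_i+P$, then $x_j(s)>0$ implies $x_j(t)=1$.*

*Furthermore, at any time only $O(K\mu)$ jobs of any one class are overdue.*

**Proof.** Move a small amount $\xi$ of job $i$ from slot $t$ to slot $s$. If $\ell_i(s+1)>0$, this lowers $\ell_i$ by $\xi$ at the times $s+1,\dots,t$. By minimality, slot $s$ must then be full.

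Now suppose that a job $j$ as in statement 1 or 2 has $x_j(s)>0$ and $x_j(t)<1$. Make room for the move by shifting $\xi$ of job $j$ from slot $s$ to slot $t$. This raises $\ell_j$ by at most $\xi$ at the times $s+1,\dots,t$.

In statement 1, the sum $\ell_i+\ell_j$ therefore increases at no time. The same holds in statement 2: up to time $d_i$ the lag of $j$ is zero in every body schedule, and afterwards $\ell_i=q_i$. Hence (5) is preserved. If $j$ lies in a higher band, then $\Phi_{b(i)}$ decreases. Otherwise no $\Phi_b$ increases and $\Psi$ decreases. Both contradict minimality.

For the last claim, let $X$ be the first $2\mu$ jobs of class $P$ that are overdue at time $t$, and let $d$ be their largest target. Of the other overdue jobs, $O(K\mu)$ have a target of at most $d+P$, by Lemma 6. At most $2B\le\mu$ have not been started, by (5).

Every remaining overdue job $j$ ran in a slot before $t$. All of $X$ was released by then, and at least $\mu$ members of $X$ had rate below $1$ in that slot. By statement 2, job $j$ has rate $1$ in the last slot of each of these members. So there are at most $2\mu\cdot\mu/\mu=2\mu$ such jobs. $\square$

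Some lagging jobs may still wait while most machines do less urgent work. We will remove these jobs from the body schedule.

**Definition 9.** A regular job $i$ in band $b$ is *evicted* at the first integer time $s\ge r_i$, if there is one, such that $x_i(s)<1$, $q_i(s+1)>0$, and one of the following holds:

- **(I)** $\ell_i(s)\ge\eta\bar p_i$, and the bands up to $b$ have total rate at most $\varepsilon\mu$ in slot $s$.
- **(II)** $i$ is overdue at time $s$, and the bands below $b$ together with the overdue jobs of band $b$ have total rate at most $\varepsilon\mu$ in slot $s$.

Let $e_i$ be the eviction time of $i$, or the end of its last slot if it is never evicted. Put $\tau_i=(e_i+q_i(e_i)-d_i)^+$. Let $\varphi(t)$ be the sum of $x_i(t)$ over the jobs evicted at or before time $t$.

The next lemma is the heart of the argument. Its first part holds no matter how many bands there are.

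**Lemma 10.** *We have $\varphi(t)\le\varepsilon\mu$ in every slot $t$, and $\sum_i\tau_i/\bar p_i=O(\varepsilon)n'$.*

**Proof.** Among the jobs that contribute positively to $\varphi(t)$, choose $i$ in the highest band, and subject to that with the largest target. Let $s=e_i$. If $s=t$, the condition that evicted $i$ bounds $\varphi(t)$ directly.

If $s<t$, Lemma 8 applies, since either condition implies $\ell_i(s+1)>0$. Slot $s$ is thus full, and the jobs not counted in that condition have total rate at least $(1-2\varepsilon)\mu$ in it. Each of them lies in a higher band than $i$, or in the same band with a larger target. So they all have rate $1$ in slot $t$, and by the choice of $i$ none of them contributes to $\varphi(t)$. Hence $\varphi(t)\le\varepsilon\mu$.

For the second part, call a slot $s\in[r_i,e_i)$ *lost* for $i$ if $x_i(s)<1$, $q_i(s+1)>0$, and either $\ell_i(s)\ge\eta\bar p_i$ or $i$ is overdue at time $s$. The quantity $s+q_i(s)$ is at most $d_i$ for $s=r_i$, and it grows by $1-x_i(s)$ in slot $s$. Once it has reached $d_i+\eta\bar p_i$, it grows before time $e_i$ only in lost slots and in the last slot of $i$. Since $1\le\eta\bar p_i$, the value $\tau_i$ is at most $3\eta\bar p_i$ plus the number of slots lost for $i$. We count the lost slots, each with weight $1/\bar p_i$.

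*Lost slots with $\ell_i(s)\ge\eta\bar p_i$.* By (5), at most $B/\eta$ jobs of band $b$ lose a given slot in this way. Since (I) fails, the bands up to $b$ have rate above $\varepsilon\mu$ in that slot. There are at most $\sum_{b(j)\le b}\bar p_j/(\varepsilon\mu)$ such slots. The total weight is therefore at most

$$\sum_b\frac{B}{\eta Q_b}\sum_{b(j)\le b}\frac{\bar p_j}{\varepsilon\mu}\le\frac{2\Gamma B}{\eta\varepsilon\mu}\,n'\le\varepsilon n'.$$

*Lost slots with $i$ overdue.* Here (II) fails. By (5), at most $B/\eta\le\varepsilon\mu/2$ overdue jobs $j$ of band $b$ have $q_j(s)\ge\eta\bar p_j$. So a rate above $\varepsilon\mu/2$ goes to lower bands and to jobs of band $b$ with $q_j(s)<\eta\bar p_j$. The number of such slots is at most

$$\frac{2}{\varepsilon\mu}\Bigl(\sum_{b(j)<b}\bar p_j+\eta\sum_{b(j)=b}\bar p_j\Bigr).$$

By Lemma 8, the overdue jobs of band $b$ have total weight $O(K\mu/(\delta Q_b))$ in each slot. Summing over $b$ and using (4), the total weight is

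$$O\Bigl(\frac{K}{\varepsilon\delta}\Bigr)\Bigl(\frac{1}{\delta\Lambda}+\eta\Gamma\Bigr)n'=O(\varepsilon)n'.\qquad\square$$

**Transformation 3 (the pool).** Run the body of each regular job $i$ at the rates $x_i$, but only until time $e_i$. On the $\mu$ machines this leaves room for a *pool* of capacity

$$\psi(t)=\varepsilon\mu+\varphi(\lfloor t\rfloor)\in[\varepsilon\mu,\,2\varepsilon\mu].$$

All remaining work is done in the pool. For a job $i$ of class $P$, it consists of the following *pieces*.

| Piece | Size | Release time | Key |
|---|---|---|---|
| filler, final or not | $p_i$ | $r_i$ | $P$ |
| tail of a regular job | $\delta p_i$ | $d_i$ | $\sqrt\delta\,P$ |
| remainder of an evicted job | $q_i(e_i)$ | $e_i$ | $\sqrt{q_i(e_i)P}$ |

Every piece satisfies

$$\text{size}\le2\,\text{key},\qquad\frac1P\le\frac1{\text{key}},\qquad\frac1P\le\frac{\text{size}}{\text{key}^2}.\tag{6}$$

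For tails, the first two bounds hold with an extra factor $\sqrt\delta\le\varepsilon$ on the right.

The *level* of a piece is its key rounded up to a power of two. Fix an order of the pieces by level, and within a level by release time. A piece is *pending* from its release until it is finished. At every time, go through the pending pieces in this order. Give each the largest rate that keeps the pool within $\psi(t)$ and the total rate of its job within $1$. This defines a feasible schedule for the cluster.

A pending piece is *delayed* if its job has total rate below $1$. In that case the pool is exhausted by this piece and the pieces before it. Fillers and evicted jobs are processed only in the pool, which gives:

> **(C)** At any time, the pending pieces that are not delayed comprise at most $2\varepsilon\mu$ fillers and remainders, and at most $\mu$ tails.

We first show that the pool receives no more work in the long run than it can process.

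**Lemma 11.** *For $z>0$ and $s<t$, the pieces of key at most $z$ that are released in $(s,t]$ have total size at most*

$$\int_s^t\psi+\varepsilon\sum_{P\le z}\bigl(A_P(t)-Y_P(t)\bigr)+O(\varepsilon\mu z).$$

**Proof.** The fillers in question come from classes $P\le z$. By Lemma 6 and $A(s)\ge Y(s)$, such a class contributes at most

$$\Bigl(1-\frac1\lambda\Bigr)\Bigl(Y(t)-Y(s)+\bigl(A(t)-Y(t)\bigr)\Bigr)+O(P).$$

The tails come from classes $P\le z/\sqrt\delta$. By Lemma 6 and $Z(t)\le Y(t)$, such a class contributes at most

$$\frac\delta\lambda\Bigl(Y(t)-Y(s)+\bigl(Y(s)-Z(s)\bigr)\Bigr)+O(\delta P).$$

Since $1-1/\lambda+\delta/\lambda=\varepsilon$, the terms $Y(t)-Y(s)$ contribute at most $\varepsilon\mu(t-s)$ over all classes. By (1), the terms $Y(s)-Z(s)$ contribute $O(K\sqrt\delta\,\mu z/\varepsilon)=O(\varepsilon\mu z)$. The additive errors sum to $O_\varepsilon(z)\le\varepsilon\mu z$.

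The remainders have total size at most $\int_s^t(\psi-\varepsilon\mu)+\sum_iq_i(\lfloor t\rfloor)$, where the sum is over their jobs. From its eviction until $q_i$ vanishes, a job is overdue or has lag at least $\eta\bar p_i$. In particular $\ell_i\ge\eta q_i$.

Put $y=\sqrt\mu\,z$. By (5), the jobs with $\bar p_i\le y$ contribute at most $By/\eta$ to the last sum. In a class $P>y$, a remainder of key at most $z$ has size at most $z^2/P$. By Lemma 8 and (5), only $O(K\mu)+B/\eta$ evicted jobs of that class have $q_i(\lfloor t\rfloor)>0$. These classes thus contribute $O_\varepsilon(\mu z^2/y)$. Altogether the sum is $O_\varepsilon(\sqrt\mu\,z)\le\varepsilon\mu z$. $\square$

Give each piece of job $i$ the *weight* $1/\bar p_i$. Let $D$ be the sum, over all pieces, of the weight times the time for which the piece is delayed.

**Lemma 12.** $D=O(\varepsilon)(n'+\alpha W)$.

**Proof.** Let $z(t)$ be the lowest level of a piece delayed at time $t$, or $\infty$ if there is none. Fix $t$ and a level $z\ge z(t)$. Consider the maximal interval ending at $t$ on which $z(\cdot)\le z$. Just before it, the pending pieces of level at most $z$ have total size $O(\varepsilon\mu z)$, by (C) and (6). During it, the whole pool works on such pieces. By Lemma 11, their remaining size at time $t$ is at most

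$$V=\varepsilon\sum_{P\le z}\bigl(A_P(t)-Y_P(t)\bigr)+O(\varepsilon\mu z).$$

By (6), the pending pieces of level $z$ that have not been started have total weight at most $4V/z^2$. Among those that have been started, take the last in the order. Whenever it ran, all the others were pending and not delayed. By (C) and (6), the started pieces therefore have total weight $O(\varepsilon\mu/z)$.

Sum over the levels $z\ge z(t)$ and integrate over $t$. Since $\int\sum_P(A_P-Y_P)/P^2\,dt\le2\alpha W$, we obtain

$$D\le O(\varepsilon)\alpha W+O(\Delta),\qquad\text{where }\Delta=\int\frac{\varepsilon\mu}{z(t)}\,dt .\tag{7}$$

It remains to bound $\Delta$. Call a piece of class $P$ *exceptional* if it is a final filler or a remainder of size above $\varepsilon^2P$, and *ordinary* otherwise. The ratios size/key of the ordinary pieces sum to $O(\varepsilon)n'$. Indeed, each ratio is $O(\varepsilon)$ for tails and small remainders, and the non-final fillers carry at most an $\varepsilon$-fraction of the volume of their class.

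Exceptional pieces of class $P$ have keys in $[\varepsilon P,P]$. Only $O_\varepsilon(1)$ of them are released in any interval of length $P$. This is clear for final fillers. For remainders it follows from (5), because the job has lag at least $\eta\varepsilon^2P/2$ during the $\varepsilon^2P/2$ time units after its eviction.

Let $\omega=\sqrt\mu$. Call an exceptional piece of class $P$ *slow* if it is pending for longer than $\omega P$. Its job has rate $1$ for at most $2P$ time units, so there are at most $D/(\omega-2)$ slow pieces.

Consider a time $t$ with $z=z(t)<\infty$. The pool gives a rate of at least $\varepsilon\mu$ to pieces of key at most $z$. The pending exceptional pieces that are not slow and have keys in $(z/\omega,z]$ come from $O_\varepsilon(\log\omega)$ classes. Their number is thus $O_\varepsilon(\omega\log\omega)\le\varepsilon\mu/2$. Consequently,

$$\frac{\varepsilon\mu}{2z(t)}\le\sum_{\text{ordinary or slow}}\frac{\text{rate}}{\text{key}}+\frac1\omega\sum_{\text{exceptional}}\frac{\text{rate}}{\text{key}} .$$

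Integrating and using (6) gives $\Delta\le O(\varepsilon)n'+O(D/\omega)+O(n'/\omega)$. Since $D$ is finite and $\omega$ is large, substituting into (7) proves the lemma. $\square$

The reduction to clusters now follows.

**Lemma 13.** *The optimal costs of the instances assigned to the clusters sum to at most $(1+O(\varepsilon))\,\mathrm{OPT}$.*

**Proof.** A job with a pending piece runs at rate $1$ unless that piece is delayed. Put $\tau_i=0$ for fillers. Then every job $i$ completes by time $d_i+\tau_i+2\delta p_i$ plus the total delay of its pieces. By Lemmas 6, 10 and 12, the schedule for the cluster costs at most

$$n'+(1+\delta)\alpha(W-n)+O(\varepsilon)(n'+\alpha W).$$

Over all clusters, the shares sum to $1$ and the numbers $n'$ sum to $n\le W$. The total is therefore at most $(1+O(\varepsilon))W$. $\square$

## 4 The Dynamic Program

We now treat a constant number $m$ of machines. We start with an integral instance and a horizon $H$, and number the jobs as in Section 2.

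Regard job $j$ as a sequence of $p_j$ *units*. For an interval $[s,t)$ with integer endpoints and for $0\le\theta\le n$, let $X_\theta(s,t)$ consist of all units of the jobs $j\le\theta$ released in $[s,t)$.

**Definition 14.** A set $X$ of units is *simple* for $[s,t)$ if it contains a possibly empty range of consecutive units of each job, and it agrees with some $X_\theta(s,t)$ on all but at most $Km^2+2Km+1$ jobs.

The table has an entry $E(s,t,X)$ for all integers $0\le s<t\le H$ and every set $X$ that is simple for $[s,t)$.

- Let $t=s+1$. If $X$ consists of at most $m$ units of distinct jobs released by time $s$, then $E(s,t,X)$ is the sum of $(t-r_j)/p_j$ over the jobs whose last unit is in $X$. Otherwise $E(s,t,X)=\infty$.
- Let $t>s+1$. Then
$$E(s,t,X)=\min\bigl\{E(s,u,X_1)+E(u,t,X_2)\bigr\}.$$
The minimum is over $s<u<t$ and over the partitions of $X$ into sets $X_1$ and $X_2$ that are simple for $[s,u)$ and $[u,t)$. For each job, the units in $X_1$ must precede those in $X_2$. An empty minimum is $\infty$.

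The table is filled in time $(nH)^{O(Km^2)}$. A finite value of $E(0,H,X_n(0,H))$ yields a slotted schedule of that cost by backtracking.

**Lemma 15.** *The value $E(0,H,X_n(0,H))$ is at most the cost of any tidy schedule of horizon $H$.*

**Proof.** Fix such a schedule. Call an interval *good* if the units processed in it form a simple set whose table entry is at most the total stretch of the jobs that have their last unit in the set. We show by induction on $\theta$ that every $\theta$-crowded interval is good. There are none for $\theta=0$. We treat $[0,H)$ as an $(n+1)$-crowded interval, so the lemma follows.

Partition a $\theta$-crowded interval into the $(\theta-1)$-crowded intervals it contains and single slots. Every endpoint $u$ of a part is adjacent to a slot in which at most $Km$ of the jobs $1,\dots,\theta-1$ are alive. So at most $Km$ of these jobs satisfy $r_j<u<C_j$.

Let $[s,t)$ be a union of consecutive parts. The units processed in it can differ from $X_{\theta-1}(s,t)$ only on the following jobs:

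- the at most $2Km$ jobs just described, for $u=s$ and $u=t$;
- job $\theta$;
- at most $Km^2$ jobs $j>\theta$, by (T2).

They thus form a simple set. Each part is good, by induction or by the base case. Adding the parts one at a time with the recurrence shows that the whole interval is good. $\square$

**Lemma 16.** *For fixed $m$ and $\varepsilon$, a schedule of cost at most $(1+O(\varepsilon))\,\mathrm{OPT}$ can be computed in time polynomial in the input length and $p_{\max}/p_{\min}$. It processes the jobs with sizes enlarged by a factor of at most $1+\varepsilon$, and it satisfies (T1) for the enlarged jobs.*

**Proof.** Take $\varepsilon p_{\min}/(n+2)$ as the time unit, and round all release times and sizes up to integers. Delay an optimal schedule by one unit. Whenever a job completes, pause the schedule for one unit to process the enlargement of that job. Then make the schedule slotted. Each completion is delayed by at most $n+2$ units, so the cost grows by at most $\varepsilon n$. Conversely, a schedule for the rounded instance is feasible for the original one, and its cost there is larger by a factor of at most $1+O(\varepsilon)$.

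Let $V$ be the total rounded size. An optimal slotted schedule never idles all machines while a job is alive, so it completes every job within time $V$ of its release. We may therefore shorten every gap between consecutive release times to at most $V$, and schedule the parts separated by such gaps independently. Each part is given the horizon from its first release until $V$ units after its last, which has length at most $nV$.

By Lemmas 3 and 15, the dynamic program finds a $(1+O(\varepsilon))$-approximation for each part. One more application of Lemma 3 makes it tidy. $\square$

It remains to remove the dependence on $p_{\max}/p_{\min}$.

**Lemma 17.** *For fixed $m$ and $\varepsilon$, a schedule of cost at most $(1+O(\varepsilon))\,\mathrm{OPT}$ can be computed in polynomial time.*

**Proof.** Let $N=4n/\varepsilon$ and $L=Km/\varepsilon^2$. For a shift $h\in\{0,\dots,L-1\}$ and each integer $b$, put $z_b=p_{\min}N^{4(bL+h)}$ and

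$$J_b=\{j: z_b/N^2\le p_j<z_{b+1}N^2\},\qquad O_b=\{j: z_b/N^2\le p_j<z_bN^2\}.$$

A job lies in two sets $J_b$ if it lies in some overlap $O_b$, and in one otherwise. It lies in an overlap for exactly one shift. We try all shifts, and analyze one for which the jobs in overlaps have total stretch at most $\mathrm{OPT}/L$ in an optimal schedule. For this shift,

$$\sum_b\mathrm{OPT}(J_b)\le(1+1/L)\,\mathrm{OPT},\qquad\sum_b|O_b|\le\mathrm{OPT}/L .$$

The sizes within $J_b$ have polynomial ratio. For each non-empty $J_b$, Lemma 16 gives a schedule $\mathcal S_b$ on $m$ machines. Let $C_j^b$ be the time at which it completes the enlarged job $j$.

*Deadlines.* Call a time *open* in $\mathcal S_b$ if some machine is idle or runs a job with $p_j\ge z_b$, and *closed* otherwise. The closed times have measure at most $2z_b|O_b|$. For $j\in J_b$ with $p_j\ge z_b$, let $e_j^b$ be the first time such that $[C_j^b,e_j^b)$ contains open time of measure $\varepsilon z_b$. For the other jobs of $J_b$, let $e_j^b=C_j^b$. Define

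$$d_j=\varepsilon p_j+\max_{b:\,j\in J_b}e_j^b .$$

*Cost.* The open time in an extension $[C_j^b,e_j^b)$ adds at most $\varepsilon$ to the stretch of $j$. Consider now the jobs whose extensions in $\mathcal S_b$ contain a given time $t$, and let $t_0$ be their earliest completion time. They run only at open times, and $[t_0,t]$ contains open time of measure less than $\varepsilon z_b$. So they are all partial just before $t_0$.

By (T1), their values $1/p_j$ sum to $O(Km/(\varepsilon z_b))$. The closed times of $\mathcal S_b$ therefore add $O(Km/\varepsilon)\,|O_b|$ to the cost. Altogether,

$$\sum_j\frac{d_j-r_j}{p_j}\le(1+O(\varepsilon))\,\mathrm{OPT}.$$

*Feasibility.* Suppose that a set $\Omega$ violates the condition of Lemma 1. Let $v_j=(p_j-|[r_j,d_j)\setminus\Omega|)^+$, so that $\sum_jv_j>m|\Omega|$. Choose $b$ with $z_b\le\max_jv_j<z_{b+1}$. Then $|\Omega|<nz_{b+1}$.

A job that is too large for $J_b$ has $d_j-r_j\ge(1+\varepsilon)p_j\ge p_j+|\Omega|$, and hence $v_j=0$. The jobs that are too small for $J_b$ have total size at most $\gamma:=nz_b/N^2$. It follows that $\sum_{j\in J_b}v_j>m|\Omega|-\gamma$.

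In $\mathcal S_b$, let $a_j$ be the processing that job $j$ receives during $\Omega$, and let $a_0$ be the idle machine time during $\Omega$. Then $a_0+\sum_ja_j=m|\Omega|$. With $g_j=|[C_j^b,e_j^b)\setminus\Omega|$ we have $v_j\le(a_j-g_j)^+$, and therefore

$$a_0+\sum_{j\in J_b}\min\{a_j,g_j\}<\gamma.\tag{8}$$

The job with the largest $v_j$ lies in $J_b$ and satisfies $p_j\ge z_b$ and $a_j\ge\gamma$. Among all jobs of $J_b$ with these two properties, let $j$ be one that completes last. By (8) we have $g_j<\gamma$. So the open times in $[C_j^b,e_j^b)\cap\Omega$ have measure above $\varepsilon z_b-\gamma\ge(n+1)\gamma$.

At each of these times, some machine is idle or runs a job of size at least $z_b$ that completes after $j$. Idle machines account for less than $\gamma$, by (8). Each such job also accounts for less than $\gamma$, by the choice of $j$. This is a contradiction. Hence the deadlines can be met, and Lemma 1 provides the schedule. $\square$

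**Theorem 18.** *Minimizing average stretch on identical machines, with release times, preemption and migration, admits a deterministic polynomial-time approximation scheme, even when the number of machines is part of the input.*

**Proof.** If $m<2\mu_0$, apply Lemma 17. Otherwise form the clusters and dispatch the jobs as in Definition 4. Each cluster has fewer than $2\mu_0$ machines, a number that depends only on $\varepsilon$. So Lemma 17 schedules every cluster in polynomial time, within a factor $1+O(\varepsilon)$ of its own optimum. By Lemma 13, the union of these schedules costs at most $(1+O(\varepsilon))\,\mathrm{OPT}$. The hidden constant is absolute, so rescaling $\varepsilon$ completes the proof. $\square$

## References

[1] S. Albers and G. W. van der Heijden. Scheduling to maximize weighted throughput with an active-time budget. arXiv:2608.29418, 2026.

[2] A. Antoniadis, C.-C. Huang and S. Ott. A fully polynomial-time approximation scheme for speed scaling with sleep state. *SODA*, 2015.

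[3] A. Armbruster, L. Rohwedder and A. Wiese. A PTAS for minimizing weighted flow time on a single machine. *STOC*, 2023.

[4] A. Armbruster, L. Rohwedder and A. Wiese. Simpler constant factor approximation algorithms for weighted flow time – now for any $p$-norm. arXiv:2308.06209, 2023.

[5] N. Avrahami and Y. Azar. Minimizing total flow time and total completion time with immediate dispatching. *SPAA*, 2003.

[6] P. Baptiste. Scheduling unit tasks to minimize the number of idle periods: a polynomial time algorithm for offline dynamic power management. *SODA*, 2006.

[7] P. Baptiste, P. Brucker, M. Chrobak, C. Dürr, S. A. Kravchenko and F. Sourd. The complexity of mean flow time scheduling problems with release times. *Journal of Scheduling* 10, 2007.

[8] L. Becchetti, S. Leonardi and S. Muthukrishnan. Scheduling to minimize average stretch without migration. *SODA*, 2000.

[9] M. A. Bender, S. Chakrabarti and S. Muthukrishnan. Flow and stretch metrics for scheduling continuous job streams. *SODA*, 1998.

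[10] M. A. Bender, S. Muthukrishnan and R. Rajaraman. Approximation algorithms for average stretch scheduling. *Journal of Scheduling* 7, 2004. Preliminary version in *SODA*, 2002.

[11] C. Chekuri and S. Khanna. Approximation schemes for preemptive weighted flow time. *STOC*, 2002.

[12] C. Chekuri, S. Khanna and A. Zhu. Algorithms for minimizing weighted flow time. *STOC*, 2001.

[13] U. Feige, J. Kulkarni and S. Li. A polynomial time constant approximation for minimizing total weighted flow-time. *SODA*, 2019.

[14] W. A. Horn. Some simple scheduling algorithms. *Naval Research Logistics Quarterly* 21, 1974.

[15] S. Leonardi and D. Raz. Approximating total flow time on parallel machines. *STOC*, 1997.

[16] R. McNaughton. Scheduling with deadlines and loss functions. *Management Science* 6, 1959.

[17] S. Muthukrishnan, R. Rajaraman, A. Shaheen and J. Gehrke. Online scheduling to minimize average stretch. *FOCS*, 1999.
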